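# Errors-in-variables regression on the sphere: minimax rates for arbitrary error laws and arbitrary designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeon and Van Keilegom obtained convergence rates for regression on $\mathbb S^d$ when the predictor is perturbed by a random rotation. They require a design density that is bounded away from zero and as smooth as the regression function. We remove both requirements.

For design densities that are merely bounded above and below, we determine the order of the minimax risk for every error law when the smoothness $s$ is at least $d/2$. The constants do not depend on the error law, and the rate can be polynomially faster than theirs.

For completely arbitrary designs and ordinary smooth errors of order $\beta$, the minimax prediction risk is $n^{-\min\{1/2,\ 2s/(2s+2\beta+d)\}}$, up to a logarithm when the two exponents coincide. We also find the dependence on a lower bound for the design density. One estimator, defined by two convex programs, attains these rates without knowing the smoothness or the lower bound.

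## 1. Setting and previous results

Let $d\ge1$ and let $\sigma$ be the uniform probability measure on $\mathbb S^d$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of real $L^2(\sigma)$, and $\|\cdot\|_\mu$ for the norm of $L^2(\mu)$.

We observe $n\ge2$ independent copies of $(Y,Z)$, where $Z=UX$. The predictor $X\in\mathbb S^d$ has unknown law $\mu$. The error $U\in SO(d+1)$ has known law $Q$ and is independent of $(X,Y)$. The target is $m(x)=E[Y\mid X=x]$. Throughout, $Y$ is scaled so that
$$E[Y^2\mid X]\le1,\qquad \|m\|_\infty\le1. \tag{1}$$

Let $H_l$ be the space of real spherical harmonics of degree $l$, with dimension $N_l\asymp(1+l)^{d-1}$. Put $\Pi_T=\bigoplus_{0\le l\le T-1}H_l$, so that $\Pi_T=\{0\}$ for $T<1$. Let $P_T$ be the orthogonal projection onto $\Pi_T$. For a finite signed measure $\nu$, define $P_T\nu\in\Pi_T$ by $\langle p,P_T\nu\rangle=\int p\,d\nu$ for all $p\in\Pi_T$.

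The operators
$$Ag(x)=E\,g(Ux),\qquad A^*g(z)=E\,g(U^{-1}z)$$
are mutually adjoint and preserve positivity. They are contractions of $L^2$ and $L^\infty$, and they preserve each $H_l$. If $X$ has density $f$, then $Z$ has density $A^*f$.

Let $A_l$ be the restriction of $A$ to $H_l$, and let $\|A_l\|$ be its operator norm. Up to transposition, the matrix $\tilde\phi^l(f_U)$ of [JV] represents $A_l$ in an orthonormal basis.

**The result to be improved.** Jeon and Van Keilegom [JV, Theorem 1 and Corollary 1] assume that:

- $Q$ has a square-integrable density and every $A_l$ is invertible;
- $\mu$ has a density $f$ bounded away from zero;
- both $m$ and $f$ belong to $C^s$, for an even integer $s>d/2$.

If $\|A_l^{-1}\|\lesssim l^\beta$, their ratio estimator has squared $L^2$ error $O_P(n^{-2s/(2s+2\beta+d)})$. For super-smooth and log-super-smooth errors their rates are $(\log n)^{-2s/\beta}$ and $(\log n/\log\log n)^{-2s/\beta}$. They give no minimax lower bounds.

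**Other work.** Fan and Truong [FT] found the optimal Euclidean rates for smooth positive design densities. Lie groups are treated in [JPV]. Adaptive ratio estimators, which estimate $mf$ and $f$ separately, appear in [CT, CHPR], and adaptive procedures for circular data appear in [NP].

The local polynomial estimator of [DFC] has a design-adaptive leading bias, but its theory is pointwise and concerns a positive, regular density. The deconvolution empirical risk minimization of [Lo] assumes Hölder-regular densities.

For density deconvolution on $\mathbb S^2$, minimax rates are known when $\|A_l\|$ and $\|A_l^{-1}\|$ are both controlled [KK]; see also [KPP, DHPV]. To my knowledge, the minimax regression rate was not known for general error laws or for unrestricted designs.

The dependence on the smoothness of $f$ is built into the ratio estimator. On the circle, take $m(x)=\cos x$ and $f=1+\sum_{l\ge1}c_l\cos lx$ with $c_l=1/(4l^2)$. For $T\ge2$,
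$$P_T(mf)-mP_Tf=\tfrac12\{c_T\cos((T-1)x)-c_{T-1}\cos Tx\}.$$
So even the noiseless ratio $P_T(mf)/P_Tf$ has error of order $T^{-2}$, although $m$ is analytic.

## 2. Main results

For $p\in\{2,\infty\}$, let $E_T(g)_p=\inf_{q\in\Pi_T}\|g-q\|_p$. For $s,R>0$, put
$$\mathcal B_p^s(R)=\{g:\ E_T(g)_p\le RT^{-s}\text{ for all integers }T\ge1\}.$$
The class $\mathcal B_\infty^s(R)$ is a Hölder–Zygmund ball. The larger class $\mathcal B^s_2(R)$ contains a Sobolev ball. Subject to (1), we consider two models.

- $\mathcal P_2(s,R,a,\bar a)$: $m\in\mathcal B_2^s(R)$, and $\mu$ has a measurable density with $a\le f\le\bar a$.
- $\mathcal P_\infty(s,R,a)$: $m\in\mathcal B_\infty^s(R)$ and $\mu\ge a\sigma$. For $a=0$, the design $\mu$ is arbitrary and may be singular.

The minimax risk is $\mathcal R_n(\mathcal P)=\inf_{\hat m}\sup_{\mathcal P}E\|\hat m-m\|_\mu^2$. On $\mathcal P_2$ with $a>0$, this loss is equivalent to the loss of [JV].

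### Every error law

Using Hilbert–Schmidt norms, define
$$V_T=\sum_{l<T}\|A_l^{-1}\|_{\rm HS}^2,\qquad r_n(Q,s)=\min_{T=1,2,\dots}\Big\{T^{-2s}+\frac{V_T}{n}\Big\}.$$
Here $V_T=\infty$ if some $A_l$ with $l<T$ is singular.

**Theorem 1.** Let $s,R>0$ and $0<a\le1<\bar a$. There are $c,C>0$, depending only on $(d,s,R,a,\bar a)$, such that for every probability measure $Q$ on $SO(d+1)$ and every $n\ge2$:

(a) $\mathcal R_n(\mathcal P_2(s,R,a,\bar a))\le C\,r_n(Q,s)$.

(b) If $s\ge d/2$, then $\mathcal R_n(\mathcal P_2(s,R,a,\bar a))\ge c\,r_n(Q,s)$.

Both statements also hold for estimating a density $f\in\mathcal B_2^s(R)$ with $f\le\bar a$, under squared $L^2(\sigma)$ loss.

Since $V_T\le\sum_{l<T}N_l\|A_l^{-1}\|^2$, part (a) gives all three regression rates of [JV]. They now hold in expectation, for every $s>0$, and with no smoothness of $f$.

The improvement can also be one of rate. For every $d\ge2$, Section 7 gives error laws that satisfy all the ordinary-smooth assumptions of [JV] and have minimax rate
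$$n^{-2s/(2s+2\beta+1)}\quad\text{instead of}\quad n^{-2s/(2s+2\beta+d)}.$$

The density statement is the analogue of a familiar fact about Gaussian sequence models [DLM]. The main content of Theorem 1 is that regression with an unknown, rough design is no harder, whatever $Q$ is.

### Every design

For $\beta>0$, consider the following conditions, with positive constants $c_1,c_2,c_3,\eta$.

- **(P)** $\|A_l^{-1}\|\le c_1(1+l)^\beta$ for all $l$.
- **(P′)** $\|A_l\|\le c_2(1+l)^{-\beta}$ for all $l$.
- **(D)** $\sup_xE\,u(Ux)^2\le c_3T^{d-\eta}\|u\|^2$ for all integers $T\ge1$ and all $u\in\Pi_T$.

By Lemma 1 below, (D) follows from (P′). It also follows from the standing assumption of [JV] that $Q$ has a square-integrable density. The Laplace law satisfies all three conditions with $\beta=2$.

For $a\in[0,1]$, put
$$b=\beta+\frac d2,\qquad \rho=\frac{s}{s+b}=\frac{2s}{2s+2\beta+d},\qquad \alpha=\max(a,n^{-1/2}),$$
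$$\psi_n(a)=n^{-\rho}\max\{1,\alpha^{1-2\rho}\}.$$

**Theorem 2.** The constants below do not depend on $n$ or $a$.

(a) Under (P) and (D), there is an estimator, not depending on $(s,R,a)$, such that for all $s,R>0$ and $a\in[0,1]$,
$$\sup_{\mathcal P_\infty(s,R,a)}E\|\hat m-m\|_\mu^2\le C\,\psi_n(a)\times\begin{cases}1,&s\ne b,\\ \log(e/\alpha),&s=b.\end{cases}$$

(b) Under (P′), $\mathcal R_n(\mathcal P_\infty(s,R,a))\ge c\,\psi_n(a)$.

(c) For every $Q$ that is not a point mass, and all $s,R>0$, we have $\mathcal R_n(\mathcal P_\infty(s,R,0))\ge c\,n^{-1/2}$.

In particular, under (P) and (P′) and for $s\neq b$, the minimax rate over all designs is
$$n^{-\min\{1/2,\ 2s/(2s+2\beta+d)\}}.$$
For $s<\beta+d/2$, the rate of [JV] therefore needs no assumption on the design. For $s>\beta+d/2$, it is attainable on $\mathcal P_\infty(s,R,a)$ only when $a$ stays bounded away from zero. The barrier in (c) is caused by the measurement error, since error-free regression has no such barrier [GKKW].

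For super-smooth errors ($\iota=0$) and log-super-smooth errors ($\iota=1$), put
$$\Lambda(l)=(1+l)^\beta\log^\iota(2+l),\qquad t_n=\{\log n/(\log\log n)^\iota\}^{1/\beta}.$$

**Theorem 3.** Let $s,R>0$, and let $n$ be sufficiently large.

(a) If $\|A_l^{-1}\|\le e^{c_1\Lambda(l)}$ for all $l$, then an estimator not depending on $(s,R)$ has risk at most $Ct_n^{-2s}$ on $\mathcal P_\infty(s,R,0)$.

(b) If $\|A_l\|\le c_2e^{-c_3\Lambda(l)}$ for all $l$, then $\mathcal R_n(\mathcal P_\infty(s,R,1))\ge c\,t_n^{-2s}$.

The hypothesis of (a) follows from (S2)(i) or (S3)(i) of [JV]. Thus their two logarithmic rates hold for every design.

**Limitations.** A logarithmic gap remains in Theorem 2 when $s=b$ and $a\to0$. The lower bound for completely general $Q$ requires $s\ge d/2$, which includes the whole range of [JV]. Unlike their estimator, ours uses a known bound on $E[Y^2\mid X]$, through the scaling (1).

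## 3. Standard tools

**(T1) Spherical harmonics** [DX, Chapter 1]. An orthonormal basis of $H_l$ satisfies $\sum_i\varphi_i(x)^2=N_l$. Hence $\|p\|_\infty\le\sqrt{N_l}\,\|p\|$ on $H_l$. Likewise $\|p\|_\infty\le\sqrt{D_T}\,\|p\|$ on $\Pi_T$, where $D_T=\dim\Pi_T\asymp T^d$. The product of two elements of $\Pi_T$ lies in $\Pi_{2T}$. The Laplace–Beltrami operator $\Delta$ acts on $H_l$ as $-l(l+d-1)$.

**(T2) De la Vallée Poussin means** [DX, Section 2.6]. Fix a smooth $\omega:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. For integers $T\ge1$, let $S_T$ act on $H_l$ as multiplication by $\omega(l/T)$. Put $S_T=0$ for $T<1$. Then $\|S_Tg\|_\infty\le C_0\|g\|_\infty$ for a constant $C_0\ge1$ independent of $T$. Since $S_T$ fixes $\Pi_T$,
$$S_Tg\in\Pi_{2T},\qquad\|g-S_Tg\|\le E_T(g)_2,\qquad \|g-S_Tg\|_\infty\le2C_0E_T(g)_\infty .$$

**(T3) Jackson's inequality** [Ra]. For integers $k,T\ge1$, we have $E_T(g)_\infty\le C_{d,k}T^{-k}\|g\|_{C^k}$.

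**(T4) Concentration.** We use this standard consequence of Bousquet's inequality [Bo]. Let $W_1,\dots,W_n$ be i.i.d. vectors in a Euclidean space. Suppose that $\|W_1\|\le L$, that $E\|W_1\|^2\le w^2$, and that $E\langle W_1,u\rangle^2\le v$ for all unit vectors $u$. Then for each $t>0$, with probability at least $1-e^{-t}$,
$$\Big\|\frac1n\sum_iW_i-EW_1\Big\|\le\frac{2w}{\sqrt n}+\sqrt{\frac{2vt}n}+\frac{3Lt}n .$$

**Lemma 1.** Condition (D) holds if $Q$ has a square-integrable density with respect to Haar measure, or if (P′) holds.

*Proof.* A Haar-distributed rotation sends $x$ to a uniform point. So in the first case, Cauchy–Schwarz and (T1) give
$$E\,u(Ux)^2\lesssim\|u^2\|\le\|u\|_\infty\|u\|\lesssim T^{d/2}\|u\|^2.$$
In the second case, (T1) and duality show that the component of $u^2$ in $H_l$ has norm at most $\sqrt{N_l}\,\|u\|^2$. Hence
$$\|A(u^2)\|_\infty\le\sum_{l<2T}N_l\|A_l\|\,\|u\|^2\lesssim T^{d-\min(\beta,1/2)}\|u\|^2.\qquad\square$$

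## 4. The estimator and a deterministic inequality

We minimize a corrected least squares criterion, in the tradition of [Na, BT, Lo]. The preliminary projection that makes the criterion convex is in the spirit of CoCoLasso [DZ]. The treatment of the penalty follows the usual Lasso argument [BRT].

The reason the method works is that least squares over polynomials involves only finitely many moments of $\mu$. These can be estimated without bias, so $\mu$ never has to be approximated by a smooth density.

The tuning parameters are an integer $J\ge2$, thresholds $\varepsilon_0,\dots,\varepsilon_J\ge0$, and a truncation level $\tau\in[1,\infty]$. We assume that $A$ is invertible on $\Pi_{2^J}$.

For an orthonormal basis $(\varphi_i)$ of $\Pi_T$, define
$$K_T(x,z)=\sum_i\varphi_i(x)\,(A^{-1}\varphi_i)(z). \tag{2}$$
Write $K=K_{2^J}$ and $P=P_{2^J}$. For $p\in\Pi_{2^J}$,
$$\langle p,K(\cdot,z)\rangle=A^{-1}p(z),\qquad E[A^{-1}p(Z)\mid X,Y]=p(X). \tag{3}$$

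Let $Y^\tau=Y1_{\{|Y|\le\tau\}}$ and $m_\tau(x)=E[Y^\tau\mid X=x]$. By (1), $|m_\tau-m|\le1/\tau$ holds $\mu$-almost everywhere. Set
$$\hat f=\frac1n\sum_{i=1}^nK(\cdot,Z_i),\qquad \hat g=\frac1n\sum_{i=1}^nY_i^\tau K(\cdot,Z_i).$$
By (3), the errors $\xi=\hat f-P\mu$ and $\zeta=\hat g-P(m_\tau\mu)$ have mean zero.

For integers $j$, write
$$v_{[j]}=(P_{2^j}-P_{2^{j-1}})v,\qquad e_j(v)=E_{2^j}(v)_2,\qquad e_j^\infty(v)=E_{2^j}(v)_\infty.$$
For $j<0$, the last two quantities are $\|v\|$ and $\|v\|_\infty$. Define
$$\mathcal N=\{v\in\Pi_{2^J}:\|v_{[j]}\|\le\varepsilon_j\text{ for }0\le j\le J\},$$
$$\mathcal C=\{p\in\Pi_{2^{J-1}}:\|p\|_\infty\le C_0\},\qquad \Omega(p)=\sum_{j=0}^J\varepsilon_je_{j-3}(p).$$
Distances to $\mathcal N$ are taken in $L^2(\sigma)$.

**Step 1.** Let $\tilde f$ minimize $u\mapsto\operatorname{dist}(\hat f-u,\mathcal N)$ over the compact convex set $\{P\nu:\nu\text{ a probability measure}\}$.

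**Step 2.** With $\lambda=14C_0^2$, let $\hat m$ minimize
$$\langle p^2,\tilde f\rangle-2\langle p,\hat g\rangle+\lambda\Omega(p)\quad\text{over }p\in\mathcal C.$$

If $\tilde f=P\nu$ and $p\in\mathcal C$, then $\langle p^2,\tilde f\rangle=\int p^2d\nu$. So both problems are convex. In each we take the minimizer of smallest norm, which is unique and measurable in the data.

**Lemma 2.** Let $\delta=\max\{\operatorname{dist}(\xi,\mathcal N),\operatorname{dist}(\zeta,\mathcal N)\}$. For every $q\in\mathcal C$, the difference $h=\hat m-q$ satisfies
$$\|h\|_\mu^2\le4\|q-m_\tau\|_\mu^2+C\delta\|h\|+C\sum_{j=0}^J\varepsilon_j\min\{\|h\|,e_{j-3}^\infty(q)\}, \tag{4}$$
where $C$ depends only on $C_0$.

*Proof.* For $p\in\mathcal C$ we have $p^2\in\Pi_{2^J}$. Therefore
$$\langle p^2,\tilde f\rangle-2\langle p,\hat g\rangle=\|p-m_\tau\|_\mu^2-\|m_\tau\|_\mu^2+\langle p^2,\tilde f-P\mu\rangle-2\langle p,\zeta\rangle .$$
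Put $F=\hat m^2-q^2=h^2+2hq$ and $G=\|\hat m-m_\tau\|_\mu^2-\|q-m_\tau\|_\mu^2$. By the minimality of $\hat m$,
$$G\le|\langle F,\tilde f-P\mu\rangle|+2|\langle h,\zeta\rangle|+\lambda\{\Omega(q)-\Omega(\hat m)\}. \tag{5}$$

*The noise terms.* Since $\|v_{[j]}\|\le e_{j-1}(v)$, all $v,w\in\Pi_{2^J}$ satisfy
$$|\langle v,w\rangle|\le\sum_j\varepsilon_je_{j-1}(v)+\|v\|\operatorname{dist}(w,\mathcal N). \tag{6}$$
The function $P\mu$ is feasible in Step 1, so $\operatorname{dist}(\hat f-\tilde f,\mathcal N)\le\delta$. Also $\tilde f-P\mu=\xi-(\hat f-\tilde f)$ and $\|F\|\le2C_0\|h\|$. Thus (6) gives
$$|\langle F,\tilde f-P\mu\rangle|\le2\sum_j\varepsilon_je_{j-1}(F)+4C_0\delta\|h\|,\qquad |\langle h,\zeta\rangle|\le\Omega(h)+\delta\|h\|. \tag{7}$$

*The product $F$.* Fix $j$ and write $S=S_{2^{j-3}}$. Both $(Sh)^2$ and $(Sh)(Sq)$ lie in $\Pi_{2^{j-1}}$, and
$$h^2-(Sh)^2=(h-Sh)(h+Sh),\qquad hq-(Sh)(Sq)=(h-Sh)Sq+h(q-Sq).$$
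Using (T2), $\|h\|_\infty\le2C_0$ and $\|q\|_\infty\le C_0$, we get
$$e_{j-1}(F)\le6C_0^2e_{j-3}(h)+4C_0\|h\|\,e^\infty_{j-3}(q). \tag{8}$$

*Conclusion.* Since $12C_0^2+2\le\lambda$, inequalities (5), (7) and (8) give
$$G\le6C_0\delta\|h\|+8C_0\|h\|\sum_j\varepsilon_je_{j-3}^\infty(q)+\lambda\{\Omega(h)+\Omega(q)-\Omega(h+q)\}.$$
Each $e_i$ is a seminorm, so
$$e_i(h)+e_i(q)-e_i(h+q)\le2\min\{e_i(h),e_i(q)\}\le2\min\{\|h\|,e_i^\infty(q)\}.$$
Both $\|h\|$ and $e_i^\infty(q)$ are at most $2C_0$, so their product is at most $2C_0$ times their minimum. Finally, $\|h\|_\mu^2\le2G+4\|q-m_\tau\|_\mu^2$. This proves (4). $\square$

## 5. Upper bounds

### Proof of Theorem 1(a)

Let $T$ attain the minimum in $r_n$. If $T\le3$, the estimator $0$ has risk at most $1\le9^sr_n$.

Otherwise, choose $J$ with $2^J\le T<2^{J+1}$. Take $\tau=\infty$ and all $\varepsilon_j=0$, so that $\delta=\max(\|\xi\|,\|\zeta\|)$. Let $q=S_{2^{J-2}}m\in\mathcal C$. By (T2),
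$$\|q-m\|_\mu^2\le\bar aR^2(8/T)^{2s}.$$
Insert $\|h\|\le a^{-1/2}\|h\|_\mu$ into (4) and absorb the linear term. This gives
$$\|h\|_\mu^2\le8\|q-m\|_\mu^2+C^2\delta^2/a.$$

We have $E[Y^2\mid X,U]\le1$, and the density $A^*f$ of $Z$ is at most $\bar a$. Hence
$$E\|\zeta\|^2\le\frac1n\sum_iE\big[Y^2\{A^{-1}\varphi_i(Z)\}^2\big]\le\frac{\bar a}n\sum_i\|A^{-1}\varphi_i\|^2\le\frac{\bar aV_T}n. \tag{9}$$
The same bound holds for $\xi$. Thus $E\|\hat m-m\|_\mu^2\lesssim T^{-2s}+V_T/n$, with a constant independent of $Q$.

For the density, the estimator $n^{-1}\sum_iK_T(\cdot,Z_i)$ has squared bias at most $R^2T^{-2s}$. As in (9), its integrated variance is at most $\bar aV_T/n$. $\square$

### Proof of Theorem 2(a)

Put $w_j=c_12^{j\beta}D_{2^j}^{1/2}\asymp2^{jb}$ and choose
$$J=2+\Big\lceil\frac{\log_2n}{2b}\Big\rceil,\qquad\varepsilon_j=\frac{4w_j}{\sqrt n},\qquad\tau=1+\frac{\sqrt n}{\log^2n}.$$
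None of these depends on $s$, $R$ or $a$.

**The noise.** We first show that, uniformly over all designs,
$$E\delta^2\lesssim1/n. \tag{10}$$

Let $W=Y^\tau K(\cdot,Z)_{[j]}$. By (3), (T1) and (P), we have $\|K(\cdot,z)_{[j]}\|\le w_j$ for every $z$. Hence $\|W\|\le\tau w_j$ and $E\|W\|^2\le w_j^2$. For a unit vector $u$ in the $j$th block, (D) gives
$$E\langle W,u\rangle^2\le E\{A^{-1}u(UX)\}^2\lesssim2^{-j\eta}w_j^2 .$$

Apply (T4) and the inequality $\sqrt y\le1+y/4$. With probability at least $1-e^{-t}$,
$$\|\zeta_{[j]}\|\le\frac{w_j}{\sqrt n}(3+\gamma_jt),\qquad\text{where }\gamma_j=C\{2^{-j\eta}+(\log n)^{-2}\}.$$
Integrating this tail bound gives
$$E(\|\zeta_{[j]}\|-\varepsilon_j)_+^2\le\frac{2w_j^2}n\gamma_j^2e^{-1/\gamma_j}.$$

Now $\operatorname{dist}(\zeta,\mathcal N)^2=\sum_j(\|\zeta_{[j]}\|-\varepsilon_j)_+^2$ and $2^{2Jb}\lesssim n$. Therefore
$$n\,E\operatorname{dist}(\zeta,\mathcal N)^2\lesssim\sum_{j\ge0}2^{2jb}e^{-c2^{j\eta}}+ne^{-c\log^2n}\lesssim1 .$$
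Replacing $Y$ by $1$ gives the same bound for $\xi$. This proves (10).

**The comparison polynomial.** Let $k=\lceil(\log_2n)/(2s+2b)\rceil$, so that $k\le J-2$. Take $q=S_{2^k}m\in\mathcal C$. By (T2),
$$\|q-m\|_\infty^2\lesssim2^{-2ks}\le n^{-\rho}.$$
Also $\tau^{-2}\lesssim n^{-\rho}$, because $\rho<1$. For $j>k+3$ we have $e^\infty_{j-3}(q)=0$. For $0\le j\le k+3$,
$$e_{j-3}^\infty(q)\le e_{j-3}^\infty(m)+\|q-m\|_\infty\lesssim2^{-js}.$$

Put $H=\|h\|_\mu^2$. Then $\|\hat m-m\|_\mu^2\lesssim H+n^{-\rho}$, and Lemma 2 gives
$$H\lesssim n^{-\rho}+\delta\|h\|+n^{-1/2}\sum_{j=0}^{k+3}2^{jb}\min\{\|h\|,2^{-js}\}. \tag{11}$$

**Case 1: $s<b$ or $a\le n^{-1/2}$.** By (10), (11) and $\|h\|\le2C_0$,
$$EH\lesssim n^{-\rho}+n^{-1/2}\sum_{j=0}^{k+3}2^{j(b-s)}.$$
The right side is $O(n^{-\rho})$ if $s<b$. It is $O(n^{-1/2}\log n)$ if $s=b$, and $O(n^{-1/2})$ if $s>b$. In the last two cases $\alpha=n^{-1/2}$ and $\psi_n(a)=n^{-1/2}$. So these are the claimed bounds.

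**Case 2: $s\ge b$ and $a>n^{-1/2}$.** Define $L\ge1$ by $L^{s+b}=a\sqrt n$. Split the sum in (11) according to whether $2^j\le L$, and use $\|h\|\le\sqrt{H/a}$:
$$H\lesssim n^{-\rho}+(\delta+n^{-1/2}L^b)\sqrt{H/a}+\Sigma,\qquad\Sigma=n^{-1/2}\sum_{L<2^j\le2^{k+3}}2^{j(b-s)}.$$
Absorbing the middle term and using (10), we get
$$EH\lesssim n^{-\rho}+\frac{L^{2b}}{na}+\Sigma,\qquad\text{where}\quad\frac{L^{2b}}{na}=aL^{-2s}=a^{1-2\rho}n^{-\rho}.$$

If $s>b$, then $\Sigma\lesssim n^{-1/2}L^{b-s}=aL^{-2s}$. If $s=b$, then $\Sigma\lesssim n^{-1/2}\log(e/a)$, because $2^k/L\asymp a^{-1/(s+b)}$. $\square$

### Proof of Theorem 3(a)

Take $\tau=\infty$ and all $\varepsilon_j=0$. Let $J$ be the largest integer with $D_{2^J}e^{2c_1\Lambda(2^J)}\le\sqrt n$. For large $n$, we have $J\ge2$ and $2^J\asymp t_n$.

By (3) and (T1), $\sup_z\|K(\cdot,z)\|^2\le\sqrt n$. Hence $E\delta^2\le2n^{-1/2}$. Apply Lemma 2 with $q=S_{2^{J-2}}m$, and use $\|h\|\le2C_0$. This gives
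$$E\|\hat m-m\|_\mu^2\lesssim2^{-2Js}+n^{-1/4}\lesssim t_n^{-2s}.\qquad\square$$

## 6. Lower bounds

We use Assouad's method [Ts, Chapter 2] with binary responses.

**Lemma 3.** Let $\mu$ have a bounded density $f$ with $A^*f\ge c_*>0$. Let $u_1,\dots,u_M$ be orthogonal in $L^2(\mu)$, and put $m_\theta=\sum_i\theta_iu_i$ for $\theta\in\{\pm1\}^M$. Suppose that
$$\|m_\theta\|_\infty\le\tfrac12\ \text{ for all }\theta,\qquad\|A^*(fu_i)\|^2\le\frac{c_*}{8n}\ \text{ for all }i.$$
Let $Y\in\{\pm1\}$ have conditional mean $m_\theta(X)$. Then every estimator satisfies
$$\max_\theta E_\theta\|\hat m-m_\theta\|_\mu^2\ge\tfrac18\sum_i\|u_i\|_\mu^2.$$

*Proof.* With respect to the uniform law on $\{\pm1\}\times\mathbb S^d$, the pair $(Y,Z)$ has density
$$A^*f(z)+yA^*(fm_\theta)(z)\ge\tfrac12A^*f(z)\ge c_*/2.$$
If $\theta$ and $\theta'$ differ only in coordinate $i$, the $\chi^2$ divergence between their laws is at most $(8/c_*)\|A^*(fu_i)\|^2\le1/n$. The Kullback–Leibler divergence between the $n$-fold products is then at most $1$. By Pinsker's inequality, their total variation distance is at most $2^{-1/2}$.

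Discard any $u_i$ of norm zero, and put $\hat\theta_i=\int\hat mu_i\,d\mu/\|u_i\|_\mu^2$. By Bessel's inequality, the loss is at least
$$\sum_i\|u_i\|_\mu^2\,1\{\operatorname{sign}\hat\theta_i\ne\theta_i\}.$$
Averaged over $\theta$, each of these events has probability at least $(1-2^{-1/2})/2>1/8$. $\square$

### Proof of Theorem 1(b)

Let $T$ be the least positive integer with $V_T\ge nT^{-2s}$. It exists because $V_T\ge D_T$. Since $V_1=1<n$, we have $T\ge2$. By minimality,
$$r_n\le2(T-1)^{-2s}\lesssim T^{-2s}.$$

Choose an orthonormal basis $(v_i)$ of $\bigoplus_{1\le l<T}H_l$ made of eigenvectors of the operators $A_lA_l^*$. Put $\kappa_i=\|A^*v_i\|$. Then $\sum_i\kappa_i^{-2}=V_T-1\ge V_T/2$.

If all $\kappa_i$ are positive, set
$$u_i=\frac{cT^{-s}}{\kappa_i\sqrt{V_T-1}}\,v_i.$$
Otherwise, use the single function $u_1=cT^{-s}v$, where $v$ is a basis vector with $A^*v=0$. In both cases,
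$$\sum_i\|u_i\|^2=c^2T^{-2s},\qquad\|A^*u_i\|^2\le2c^2/n.$$

Each $m_\theta$ lies in $\Pi_T$ and has norm $cT^{-s}$. So $m_\theta\in\mathcal B_2^s(R)$ if $c\le R$. By (T1) and $s\ge d/2$,
$$\|m_\theta\|_\infty\lesssim cT^{d/2-s}\le c.$$
For a small $c$ independent of $Q$ and $n$, Lemma 3 with $f=1$ gives the lower bound $c^2T^{-2s}/8$.

For density estimation, take $f_\theta=1+m_\theta$, which is a density bounded by $\bar a$ when $c$ is small. Then $Z$ has density $1+A^*m_\theta\ge1/2$, and the proof of Lemma 3 applies unchanged. $\square$

### Localized perturbations

**Lemma 4.** Fix a spherical cap, a number $s>0$ and an integer $\ell\ge1$. There is $L_0\ge1$ with the following property. For every $L\ge L_0$, there are $M\asymp L^d$ smooth functions $\phi_i$ with disjoint supports in the cap such that $g_i=L^{-2\ell}\Delta^\ell\phi_i$ satisfy
$$\|\phi_i\|^2\lesssim L^{-d},\qquad\|g_i\|^2\asymp L^{-d}.$$
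Moreover, for all signs $\theta_i$ and all integers $T\ge1$,
$$\Big\|\sum_i\theta_ig_i\Big\|_\infty\lesssim1,\qquad E_T\Big(\sum_i\theta_ig_i\Big)_\infty\lesssim(L/T)^s .$$

*Proof.* Choose $M\asymp L^d$ points $x_i$ that are $3/L$-separated in the concentric cap of half the radius. Fix a nonzero smooth function $\phi$ with compact support in the open unit ball of $\mathbb R^d$. In normal coordinates at $x_i$, put $\phi_i(\exp_{x_i}y)=\phi(Ly)$, and extend by zero.

In the rescaled variable $Ly$, the coefficients of $L^{-2}\Delta$ converge to those of the Euclidean Laplacian as $L\to\infty$. The convergence is in $C^\infty$ on the unit ball, and it is the same for all $i$ by homogeneity. So the rescaled $g_i$ converge in $C^\infty$ to $\Delta_{\mathbb R^d}^\ell\phi$. This limit is nonzero, as its Fourier transform shows.

This proves the norm estimates. Since the supports are disjoint, it also gives $\|\sum_i\theta_ig_i\|_{C^k}\lesssim L^k$ for each fixed $k\ge0$. With $k=\lceil s\rceil$, (T3) bounds the approximation error by
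$$C\min\{1,(L/T)^k\}\le C(L/T)^s.\qquad\square$$

### Proof of Theorem 2(b) and (c)

The idea is to place the perturbations in a cap where $X$ is rare. Observations rotated in from outside the cap then mask them.

Suppose that $Q$ is not a point mass. This holds under (P′), since a point mass has $\|A_l\|=1$ for all $l$. There is then a point $x_0$ such that the law of $Ux_0$ has two distinct support points $y_1,y_2$.

Let $r$ be one fifth of their geodesic distance, and write $B(x,r)$ for the cap of radius $r$ about $x$. Every cap $B(z,r)$ misses $B(y_1,r)$ or $B(y_2,r)$. Hence, for every $z$,
$$\Pr\{U^{-1}z\notin B(x_0,r)\}=\Pr\{Ux_0\notin B(z,r)\}\ge c_*, \tag{12}$$
where $c_*=\min_i\Pr\{Ux_0\in B(y_i,r)\}>0$.

For $\vartheta\in[\alpha,1]$, let $f$ be the density that equals $\vartheta$ on $B(x_0,r)$ and is constant outside. The outside value is at least $1$. Thus $f\ge a$, and (12) gives $A^*f\ge c_*$, however small $\vartheta$ is.

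Apply Lemma 4 in $B(x_0,r)$, and set $u_i=cL^{-s}g_i$. For small $c$, every $m_\theta$ belongs to $\mathcal B_\infty^s(R)$ and satisfies $\|m_\theta\|_\infty\le1/2$. The $u_i$ have disjoint supports, and
$$fu_i=\vartheta u_i,\qquad\sum_i\|u_i\|_\mu^2\asymp c^2\vartheta L^{-2s}. \tag{13}$$

*Part (c).* Here $a=0$. Take $\ell=1$, $L=L_0$ and $\vartheta=n^{-1/2}$. Since $A^*$ is a contraction, $\|A^*(fu_i)\|^2\lesssim c^2/n$. For small $c$, Lemma 3 and (13) give a lower bound of order $n^{-1/2}$.

*Part (b).* Choose $\ell$ with $2\ell\ge\beta$. The component of $g_i$ in $H_l$ is $\{-l(l+d-1)/L^2\}^\ell$ times that of $\phi_i$. For $l\le L$, (P′) gives
$$\|A_l\|\,\{l(l+d-1)/L^2\}^\ell\lesssim L^{-\beta}.$$
For $l>L$, it gives $\|A_l\|\lesssim L^{-\beta}$. Therefore
$$\|A^*g_i\|^2\lesssim L^{-2\beta}(\|\phi_i\|^2+\|g_i\|^2)\lesssim L^{-2b}.$$

Take $L=L_0(n\vartheta^2)^{1/(2s+2b)}\ge L_0$. Then
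$$\|A^*(fu_i)\|^2\lesssim c^2\vartheta^2L^{-2s-2b}\le c^2/n.$$
For small $c$, Lemma 3 and (13) give a lower bound of order $\vartheta^{1-2\rho}n^{-\rho}$. The two choices $\vartheta=1$ and $\vartheta=\alpha$ prove (b). $\square$

### Proof of Theorem 3(b)

Let $T$ be the least positive integer with $c_2e^{-c_3\Lambda(T)}\le n^{-1/2}$. Then $T\asymp t_n$ and $\sup_{l\ge T}\|A_l\|\le n^{-1/2}$.

Apply Lemma 4 with $\ell=1$ and $L=\kappa T$, where $\kappa\ge L_0$ is a constant. Put $g=\sum_ig_i$. Then $\|g\|\asymp1$, while
$$\|S_Tg\|\le\|P_{2T}g\|\lesssim\kappa^{-2}\Big\|\sum_i\phi_i\Big\|\lesssim\kappa^{-2}.$$
Fix $\kappa$ so large that $F=g-S_Tg$ satisfies $\|F\|\gtrsim1$.

The function $F$ is orthogonal to $\Pi_T$, and $\|F\|_\infty\lesssim1$. Moreover, $E_t(F)_\infty\lesssim(T/t)^s$ for all integers $t\ge1$. For $t<2T$ this follows from the sup-norm bound. For $t\ge2T$ it follows from $E_t(F)_\infty=E_t(g)_\infty$.

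For small $c$, the function $u_1=cT^{-s}F$ therefore lies in $\mathcal B^s_\infty(R)$ and satisfies $\|u_1\|_\infty\le1/2$ and $\|A^*u_1\|^2\le1/(8n)$. Lemma 3 with $f=1$ gives a lower bound of order $T^{-2s}$. $\square$

## 7. Strictly faster rates, and a question of Jeon and Van Keilegom

**Proposition 4.** Let $d\ge2$ and $\beta\ge3d$. There is an error law with a continuous, positive density such that
$$\|A_l^{-1}\|\asymp(1+l)^\beta\qquad\text{and}\qquad V_T\asymp T^{2\beta+1}.$$
For this law, $r_n(Q,s)\asymp n^{-2s/(2s+2\beta+1)}$.

*Proof.* Let $\pi_l(u)$ be the orthogonal matrix of the map $g\mapsto g(u\,\cdot)$ in an orthonormal basis of $H_l$. For $d\ge2$, the complexified spaces $H_l$ are irreducible and pairwise inequivalent under $SO(d+1)$. Schur orthogonality therefore gives, for Haar probability measure $du$,
$$\int\pi_l(u)_{ij}\,\pi_{l'}(u)_{i'j'}\,du=N_l^{-1}\,1\{(l,i,j)=(l',i',j')\}.$$

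For $l\ge1$, let $M_l$ be the $N_l\times N_l$ matrix $\operatorname{diag}(l^{-\beta},l^{-2d},\dots,l^{-2d})$. Put
$$f_U(u)=1+\epsilon\sum_{l\ge1}N_l\operatorname{tr}\{M_l\pi_l(u)^\top\}.$$
The $l$th summand is bounded by $N_l^2l^{-2d}\lesssim l^{-2}$ and has integral zero. So for small $\epsilon>0$, $f_U$ is a continuous, positive density.

By Schur orthogonality, $A_l=\epsilon M_l$ for $l\ge1$. Hence $\|A_l^{-1}\|=l^\beta/\epsilon$ and
$$\|A_l^{-1}\|_{\rm HS}^2=\epsilon^{-2}\{l^{2\beta}+(N_l-1)l^{4d}\}\asymp l^{2\beta}.$$
Summing over $l<T$ and minimizing over $T$ completes the proof. $\square$

This law satisfies both halves of condition (S1) of [JV]. By Theorem 1, their ordinary-smooth rate is therefore not minimax in general, for either regression or density estimation.

The example also answers the open problem in [JV, Section 4.1]. Their confidence intervals rest on the variance condition (B1) with $q=d$, namely
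$$E\{\operatorname{Re}K_T(x,Z)\}^2\gtrsim T^{2\beta+d}\quad\text{for each }x.$$
Conditions (B2) and (B3) are its super-smooth and log-super-smooth analogues. They verify these conditions for $d=1$, and for $d=2$ with scalar $A_l$. They conjecture that the conditions hold for all dimensions and error laws.

**The conjecture holds in every dimension under their condition (C).** That condition says that $\sup_l\|A_l\|\|A_l^{-1}\|<\infty$. Up to normalization, their kernel is $\sum_iB_i(x)(A^{-1}\overline{B_i})(z)$, where $(B_i)$ is a complex orthonormal basis of $\Pi_T$. The reproducing kernel $\sum_iB_i(x)\overline{B_i(z)}$ does not depend on the basis. So their kernel equals (2), and in particular it is real.

Their Lemma 1 proves the required lower bounds for $E|K_T(x,Z)|^2$ under (C), $\inf f>0$ and the relevant condition (Sj)(ii). Since $K_T$ is real, those bounds are exactly (B1)–(B3) with $q=d$.

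**Without (C), the conjecture is false for every $d\ge2$.** Take the error law of Proposition 4 and $f=1$. Then
$$\int E\,K_T(x,Z)^2\,d\sigma(x)=V_T=o(T^{2\beta+d}).$$
By Fatou's lemma, along any sequence $T_n\to\infty$, condition (B1) with $q=d$ fails at almost every $x$.
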